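# Lebesgue spectrum on solvmanifolds, and absence of spectral gaps on homogeneous manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballmann, Mukherjee and Polymerakis proved that the Laplacian of a homogeneous Hadamard manifold is absolutely continuous with spectrum $[h^2/4,\infty)$. We determine this operator up to unitary equivalence, and we do so for three classes of solvmanifolds with no curvature assumption. These include all homogeneous Hadamard manifolds, all homogeneous expanding Ricci solitons, and all left-invariant metrics on Heintze groups and on Carnot groups. For two of the classes we also treat differential forms. Finally, we show that the spectrum of every noncompact homogeneous Riemannian manifold is a half-line.

## 1. Introduction

A *solvmanifold* is a simply connected solvable Lie group $S$ with a left-invariant Riemannian metric. For an orthonormal basis $(X_i)$ of its Lie algebra $\mathfrak s$, put
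$$h^2=\sum_i(\operatorname{tr}\operatorname{ad}X_i)^2 .$$

### Known results

Ballmann, Mukherjee and Polymerakis [BMP, Theorem 1.1] proved that the Laplacian of a homogeneous Hadamard manifold is absolutely continuous with spectrum $[h^2/4,\infty)$. They obtained the same set for connected Lie groups that are compact extensions of solvable groups and whose derived subgroup is not cocompact [BMP, Theorem 5.2]. They also asked whether the spectrum on differential forms is absolutely continuous.

Parthasarathy and Sivashankar [PS] later proved absolute continuity for a class of manifolds without focal points whose horospheres have constant mean curvature. Both papers rely on convexity of Busemann functions.

More is known where explicit harmonic analysis is available, for instance on symmetric spaces and Heisenberg groups; see [CP, Sch] for forms. On asymptotically hyperbolic manifolds, Mazzeo [M] excluded eigenvalues of the Hodge Laplacian above a threshold.

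### New results

Let $E$ be the spectral measure of a self-adjoint operator. We say that the operator has *Lebesgue spectrum on* $J$ if, for Borel sets $B\subset J$, we have $E(B)=0$ exactly when $|B|=0$. This is stronger than being absolutely continuous with spectrum $J$. For $n\ge2$, the operator $\Delta_{\mathbb R^n}$ has Lebesgue spectrum of uniform infinite multiplicity on its spectrum $[0,\infty)$, and this determines it up to unitary equivalence.

**Theorem A.** *Let $S$ be a solvmanifold of dimension $n\ge2$ satisfying one of the following conditions.*

**(I)** *There is a derivation $\delta\ne0$ of $\mathfrak s$ such that $\mathfrak u=(\ker\delta)^\perp$ is $\delta$-invariant and $\langle\delta X,X\rangle>0$ for $0\neq X\in\mathfrak u$.*

**(II)** *$S$ is a Heintze group: $\mathfrak n=[\mathfrak s,\mathfrak s]$ has codimension one, and for some $H\in\mathfrak s$ all eigenvalues of $\operatorname{ad}H|_{\mathfrak n}$ have positive real part. The metric is arbitrary.*

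**(III)** *$S$ is unimodular and of type I (for example nilpotent), and $\mathfrak s$ has a derivation with nonzero trace. The metric is arbitrary.*

*Then $\Delta_S$ is unitarily equivalent to $\Delta_{\mathbb R^n}+h^2/4$.*

**Corollary.** *In dimension at least two, this conclusion holds for:*

1. *every homogeneous Hadamard manifold;*
2. *every homogeneous expanding Ricci soliton, in particular every homogeneous Einstein manifold of negative scalar curvature;*
3. *every solvmanifold whose Lie algebra has an abelian ideal of codimension one, in particular every three-dimensional solvmanifold;*
4. *every left-invariant metric on a simply connected, positively graded nilpotent group.*

So Theorem A contains [BMP, Theorem 1.1], and its conclusion is stronger even for Hadamard manifolds.

The statement that the spectrum is a half-line needs only homogeneity and noncompactness.

**Theorem B.** *The spectrum of the Laplacian of every connected noncompact homogeneous Riemannian manifold is a half-line $[\lambda_0,\infty)$.*

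For forms, let $d_{\mathfrak s}$ be the exterior derivative on left-invariant forms, and put
$$d_0=d_{\mathfrak s}+\tfrac12(\operatorname{tr}\operatorname{ad})\wedge .$$
Let $\Lambda_p$ be the largest eigenvalue of the matrix $d_0d_0^*+d_0^*d_0$ on $\bigwedge^p\mathfrak s^*$. In particular $\Lambda_0=h^2/4$.

**Theorem C.** *Let $\Delta_p$ be the Hodge Laplacian on $p$-forms of a solvmanifold of dimension $n\ge2$.*

1. *Under (II), $\Delta_p$ has Lebesgue spectrum of uniform infinite multiplicity on $(\Lambda_p,\infty)$.*
2. *Under (III), $\Delta_p$ is unitarily equivalent to $\Delta_{\mathbb R^n}+\inf\sigma(\Delta_p)$.*

By [He], part 1 applies to every homogeneous manifold of negative curvature. For these manifolds it answers the question of [BMP] above an explicit threshold. Some threshold is needed, since real hyperbolic $2p$-space carries $L^2$ harmonic $p$-forms.

Absolute continuity cannot be added to Theorem B: on the Heisenberg group modulo a nontrivial discrete central subgroup, the Landau levels are eigenvalues. We do not decide whether Theorem A holds for all solvmanifolds.

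### Methods

The proofs do not use convexity. Theorem B uses induced representations and Herz's majorization principle [Hz]. Case (I) uses complex dilations in the spirit of [AC], and a Riccati inequality for boundary values of the resolvent. In case (II) we solve the Cauchy problem across horospheres for data that are entire vectors in the sense of Goodman [G]. We then use the principle that bounded solutions force absolute continuity (compare [Si]). Case (III) adapts Thomas's analytic fibration argument [T].

## 2. Preliminaries

Inner products are linear in the first variable.

### 2.1. Laplacians in representations

Let $G$ be a connected Lie group and $K$ a compact subgroup, and give $G/K$ an invariant metric. Let $(X_i)$ be an orthonormal basis of an $\operatorname{Ad}K$-invariant complement of $\mathfrak k$.

For a unitary representation $\pi$, let $\mathcal H^1_\pi$ be the Hilbert space of $C^1$ vectors. Let $L_\pi$ be the self-adjoint operator on the $K$-fixed vectors associated with the form
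$$q_\pi(u)=\sum_i\|d\pi(X_i)u\|^2,\qquad u\in\mathcal H^1_\pi\cap\mathcal H_\pi^K .$$
The $K$-fixed Gårding vectors are a form core. There is a function $\mathsf k\in L^1(G)\cap L^2(G)$, independent of $\pi$, such that
$$\pi(\mathsf k)=e^{-L_\pi}\oplus0\quad\text{on }\mathcal H_\pi^K\oplus(\mathcal H_\pi^K)^\perp .\tag{1}$$
To obtain it, add to $(X_i)$ a basis of $\mathfrak k$ that is orthonormal for an invariant inner product. Take the heat kernel of the resulting sum of squares [R], and average it over $K$.

Let $\rho$ be the right regular representation, and write $L=L_\rho$. By (1),
$$\sigma(L_\pi)\subset\sigma(L)\quad\text{if $\pi$ is weakly contained in $\rho$.}\tag{2}$$
If $G$ is amenable, this applies to the trivial representation and gives $\inf\sigma(L)=0$.

With respect to left Haar measure, $d\rho(X)=X-\frac12\operatorname{tr}\operatorname{ad}X$. This operator is skew-adjoint, so
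$$\|Xu\|^2=\|d\rho(X)u\|^2+\tfrac14(\operatorname{tr}\operatorname{ad}X)^2\|u\|^2.$$
Therefore
$$\Delta_{G/K}=L+\tfrac14\sum_i(\operatorname{tr}\operatorname{ad}X_i)^2 .\tag{3}$$

### 2.2. Differential forms

On a solvmanifold, trivialize forms by left translation. Let $\varepsilon_i$ be exterior multiplication by the covector dual to $X_i$. Then
$$d=\sum\varepsilon_i\,d\rho(X_i)+d_0,\qquad d^*=-\sum\varepsilon_i^*\,d\rho(X_i)+d_0^* .$$
We have $\varepsilon_i\varepsilon_j^*+\varepsilon_j^*\varepsilon_i=\delta_{ij}$ and $[d\rho(X),d\rho(Y)]=d\rho([X,Y])$. Hence $\Delta_p$ has the form
$$\mathcal L=-\sum d\rho(X_i)^2+\sum A_i\,d\rho(X_i)+C\quad\text{on }L^2(S)\otimes V,\tag{4}$$
where $V=\bigwedge^p\mathfrak s^*_{\mathbb C}$, the $A_i$ are constant matrices, and $C=d_0d_0^*+d_0^*d_0$. Formal self-adjointness gives $A_i^*=-A_i$. Since $\mathcal L$ is essentially self-adjoint on $C_c^\infty$, its domain is $\{u\in L^2:\mathcal Lu\in L^2\}$.

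**Lemma 1.** *Let $S$ be a solvmanifold.*

(a) *No nonzero vector of $L^2(S)$ is fixed by the left translations, or by the right regular action, of a nontrivial one-parameter subgroup.*

(b) *If $S$ is not abelian, then $\mathcal L$ has uniform infinite multiplicity.*

*Proof.* (a) The group $S$ has no nontrivial compact subgroup, so the one-parameter subgroup is unbounded. Matrix coefficients of the regular representations vanish at infinity.

(b) The subspace on which $\mathcal L$ has multiplicity $k<\infty$ is invariant under left translations. Identify it with a space $L^2(\mathbb R,\mu;\mathbb C^k)$ on which $\mathcal L$ is multiplication by the variable. Left translations commute with the diagonal algebra, so they form a direct integral of $k$-dimensional unitary representations of $S$. By Lie's theorem these are trivial on $[S,S]$. By (a), the subspace is zero. ∎

### 2.3. Borel transforms

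We use the following classical facts about $F_\mu(z)=\int(t-z)^{-1}d\mu(t)$, for a finite positive measure $\mu$.

- The limit $F_\mu(\lambda-i0)$ exists almost everywhere. Its imaginary part is $-\pi$ times the density of $\mu_{\rm ac}$.
- If $F_\mu$ is bounded on $\operatorname{Im}z<0$, then $\mu$ is absolutely continuous.
- The singular part of $\mu$ is carried by the points $\lambda$ where $\mu([\lambda-\epsilon,\lambda+\epsilon])/\epsilon\to\infty$ as $\epsilon\downarrow0$.
- If $\mu_j\to\mu$ in total variation, then $F_{\mu_j}(\cdot-i0)\to F_\mu(\cdot-i0)$ in measure. This follows from the weak type $(1,1)$ inequality.

## 3. Proof of Theorem B

Write the manifold as $G/K$, where $G$ is the identity component of the isometry group. Then $K$ is compact and $G$ is not.

**Lemma 2.** *There are a closed solvable subgroup $P\subset G$ with $G/P$ compact, and a continuous homomorphism $\beta:P\to\mathbb R$ with $d\beta\ne0$.*

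*Proof.* Let $R$ be the radical of $G$ and $\bar G$ the adjoint group of $G/R$.

Suppose $\bar G$ is noncompact. Take an Iwasawa decomposition $\bar G=\bar K\bar A\bar N$ and let $P$ be the preimage of $\bar A\bar N$. Let $\beta$ be the pullback of a nonzero homomorphism $\bar A\to\mathbb R$.

Suppose $\bar G$ is compact. Then $G/R$ is compact by Weyl's theorem, so $R$ is noncompact. The series $R_0=R$, $R_{j+1}=\overline{[R_j,R_j]}$ terminates, and its quotients are connected abelian Lie groups. Take the first $j$ for which $R_j/R_{j+1}$ is noncompact. Then $P=R_j$ is cocompact in $G$ and maps onto $\mathbb R$. ∎

Let $\gamma:P\to\mathbb R_{>0}$ be the modular function of $P$ divided by that of $G$. Choose a left $K$-invariant function $0\le c\in C_c^\infty(G)$ with $\int_Pc(ga)\,da=1$ for all $g$. Here all Haar measures are left invariant.

For $t\in\mathbb R$, the representation $\pi_t=\operatorname{Ind}_P^Ge^{it\beta}$ acts by left translation on the functions satisfying
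$$f(ga)=\gamma(a)^{1/2}e^{-it\beta(a)}f(g)\quad(a\in P),\qquad\|f\|^2=\int_Gc\,|f|^2<\infty .$$
Since $P$ is amenable and induction preserves weak containment, $\pi_t$ is weakly contained in $\rho$ [BHV, Appendices E–G].

Put $\lambda(t)=\inf\sigma(L_{\pi_t})$. Steps 1 and 2 below show in particular that $\pi_t$ has nonzero $K$-fixed vectors. So $\lambda(t)\in\sigma(L)$ by (2).

*Step 1: $\lambda(0)\le\inf\sigma(L)$.* For $u\in L^2(G)$ put
$$u^\sharp(g)=\Big(\int_P|u(ga)|^2\gamma(a)^{-1}da\Big)^{1/2}.$$
By Fubini's theorem, $u^\sharp\in\mathcal H_{\pi_0}$ and $\|u^\sharp\|=\|u\|$. The map $u\mapsto u^\sharp$ commutes with left translations. It is 1-Lipschitz, because $|u^\sharp-v^\sharp|\le(u-v)^\sharp$.

Let $\ell$ be the left regular representation. Taking difference quotients, we see that if $u$ is a $K$-fixed $C^1$ vector of $\ell$, then $u^\sharp$ is one of $\pi_0$, and $q_{\pi_0}(u^\sharp)\le q_\ell(u)$. Since $\ell\cong\rho$, the claim follows.

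*Step 2: $\lambda$ is continuous.* The function $b(g)=\int_Pc(ga)\beta(a)\,da$ is smooth and left $K$-invariant, and $b(ga)=b(g)-\beta(a)$. So multiplication by $e^{itb}$ is a unitary map $\mathcal H_{\pi_0}\to\mathcal H_{\pi_t}$ preserving $K$-fixed vectors. It satisfies
$$e^{-itb}d\pi_t(X)e^{itb}=d\pi_0(X)+it\,b_X,\qquad b_X(g)=\tfrac d{ds}\big|_{s=0}\,b(\exp(-sX)g).$$
The function $b_X$ is continuous and right $P$-invariant, hence bounded. Therefore $\sqrt{\lambda(t)}$ is Lipschitz in $t$.

*Step 3: $\lambda(t)\to\infty$ as $t\to\infty$.* Choose $Y\in\mathfrak p$ with $d\beta(Y)=1$. A $K$-fixed Gårding vector $f$ of $\pi_t$ is a smooth function, and
$$\big(d\pi_t(\operatorname{Ad}_gY)f\big)(g)=\tfrac d{ds}\big|_{s=0}f(g\exp(-sY))=\big(it-\tfrac12d\gamma(Y)\big)f(g).$$
The vector $\operatorname{Ad}_gY$ is bounded for $g\in\operatorname{supp}c$, and $d\pi_t(\mathfrak k)f=0$. Hence $t^2|f|^2\le c_0\sum_i|d\pi_t(X_i)f|^2$ on $\operatorname{supp}c$, with $c_0$ independent of $t$ and $f$. Integrating against $c$ gives $\lambda(t)\ge t^2/c_0$.

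By the intermediate value theorem, $\sigma(L)=[\inf\sigma(L),\infty)$. With (3), this proves Theorem B. ∎

## 4. Condition (I)

**Proposition 3.** *Under (I), $L$ has Lebesgue spectrum on $[0,\infty)$.*

*Proof.* Write $\mathcal H=L^2(S)$ and $\mathcal H^1=\mathcal H^1_\rho$, and let $\mathcal H^{-1}$ be the antidual of $\mathcal H^1$. Fix an orthonormal basis $Y_1,\dots,Y_m$ of $\mathfrak u$, and regard $\delta|_{\mathfrak u}$ as a real $m\times m$ matrix. Then $\delta+\delta^t>0$. Define
$$T:\mathcal H^1\to\mathcal H^{\oplus m},\qquad Tu=(d\rho(Y_j)u)_j .$$

Let $\alpha_s$ be the automorphism of $S$ with differential $e^{s\delta}$. Composition with $\alpha_{-s}$, suitably normalized, gives a unitary group $U_s$ with $U_s\rho(g)U_{-s}=\rho(\alpha_sg)$. It restricts to a strongly continuous group on $\mathcal H^1$. It commutes with $d\rho(\ker\delta)$, and $U_sTU_{-s}=e^{s\delta^t}T$.

*Step 1: complex dilation.* For $\theta=s+i\tau\in\mathbb C$ put
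$$\Gamma_\theta=e^{\theta\delta}e^{\theta\delta^t},\qquad L_\theta=L+T^*(\Gamma_\theta-1)T:\mathcal H^1\to\mathcal H^{-1}.$$
For real $s$ we have $L_s=U_sLU_{-s}$. Also
$$\Gamma_\theta=e^{s\delta}\Gamma_{i\tau}e^{s\delta^t},\qquad\Gamma_{i\tau}=1+i\tau(\delta+\delta^t)+O(\tau^2),$$
and $|e^{s\delta^t}\xi|\ge|\xi|$ for $s\ge0$. So there are $c,\tau_0>0$ such that
$$\operatorname{Re}\Gamma_\theta\ge\tfrac12,\qquad\operatorname{Im}\Gamma_\theta\ge c\tau\qquad\text{on }\Sigma=\{s\ge0,\ 0\le\tau\le\tau_0\}.$$
For $\theta\in\Sigma$ and $\operatorname{Im}z<0$, it follows that
$$\operatorname{Re}\langle(L_\theta-z)u,u\rangle\ge\tfrac12q_\rho(u)-|z|\|u\|^2,$$
$$\operatorname{Im}\langle(L_\theta-z)u,u\rangle\ge c\tau\|Tu\|^2+|\operatorname{Im}z|\,\|u\|^2 .$$
By the Lax–Milgram lemma, $L_\theta-z$ is invertible. Thus $M_\theta(z)=T(L_\theta-z)^{-1}T^*$ is a bounded operator, holomorphic in $\theta$ near $\Sigma$. Taking $u=(L_\theta-z)^{-1}T^*f$ in the second inequality gives
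$$-\operatorname{Im}\langle M_\theta(z)f,f\rangle\ge c\tau\|M_\theta(z)f\|^2 .\tag{5}$$
In particular $\|M_{i\tau_0}(z)\|\le(c\tau_0)^{-1}$.

*Step 2: absolute continuity.* Let $\mathcal D$ consist of the $f\in(\mathcal H^1)^{\oplus m}$ for which $s\mapsto U_sf$ extends to an entire function with values in $(\mathcal H^1)^{\oplus m}$. Gaussian averaging shows that $\mathcal D$ is dense in that space. The operators $W_\theta=e^{-\theta\delta}U_{-\theta}$, $\theta\in\mathbb C$, form a group of bijections of $\mathcal D$.

Put $R(z)=(L-z)^{-1}$. For real $s\ge0$ we have $M_s(z)=W_s^*M_0(z)W_s$. By analytic continuation,
$$\langle M_\theta(z)f,g\rangle=\langle R(z)T^*W_\theta f,\,T^*W_{\bar\theta}g\rangle\qquad(f,g\in\mathcal D,\ \theta\in\Sigma).\tag{6}$$
Taking $\theta=i\tau_0$, we obtain, uniformly for $\operatorname{Im}z<0$,
$$|\langle R(z)T^*f,T^*g\rangle|\le(c\tau_0)^{-1}\|W_{-i\tau_0}f\|\,\|W_{i\tau_0}g\| .\tag{7}$$
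So every vector of $T^*\mathcal D\subset\mathcal H$ has absolutely continuous spectral measure. A vector orthogonal to $T^*\mathcal D$ is annihilated by $d\rho(Y_1)$, and so vanishes by Lemma 1(a). Hence $T^*\mathcal D$ is dense and $L$ is absolutely continuous.

*Step 3: sets of positive measure are charged.* Suppose $E(B)=0$ for some $B\subset[0,\infty)$ with $|B|>0$. We may assume that $B\subset(2a,\infty)$ with $a>0$. Fix $f\in\mathcal D$ of norm one in $\mathcal H^{\oplus m}$, and put
$$F(\theta,z)=\langle R(z)T^*W_\theta f,\,T^*W_{\bar\theta}f\rangle .$$
This function is entire in $\theta$. By (7) it is locally bounded in $\theta$, uniformly in $z$.

For real $s$, the function $F(s,\cdot)$ is the Borel transform of a positive measure that gives no mass to $B$. So for almost every $\lambda\in B$, the limits $F(s,\lambda-i0)$ exist and are real for all rational $s$. Fix such a $\lambda$. By Vitali's theorem, $F(\cdot,\lambda-i\epsilon)$ converges as $\epsilon\downarrow0$ to an entire function $F_0$, which is real on $\mathbb R$.

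By (5) and (6), $-\operatorname{Im}F_0(s+i\tau)\ge c\tau|F_0(s+i\tau)|^2$ on $\Sigma$. Dividing by $\tau$ and letting $\tau\downarrow0$ gives
$$F_0'(s)\le-cF_0(s)^2\qquad(s\ge0).$$
If $F_0(0)$ were negative, $F_0$ would blow up at a finite $s$. Hence, for each $w\in T^*\mathcal D$,
$$\langle R(\lambda-i0)w,w\rangle\ge0\quad\text{for almost every }\lambda\in B.\tag{8}$$

Norm convergence of vectors implies convergence of their spectral measures in total variation. By §2.3, (8) therefore holds for every $w\in\mathcal H$. Since $\inf\sigma(L)=0$, there is a nonzero $w$ in the range of $E([0,a])$. For this $w$ the left side of (8) is negative on $B$, a contradiction. ∎

## 5. Condition (II)

**Proposition 4.** *Under (II), the operator (4) has Lebesgue spectrum on $(\Lambda,\infty)$, where $\Lambda$ is the largest eigenvalue of $C$.*

By Lie's theorem, adding an element of $\mathfrak n$ to $H$ does not change the eigenvalues of $\operatorname{ad}H|_{\mathfrak n}$. So we may take $H=X_0$ to be a unit normal to $\mathfrak n$. Let $X_1,\dots,X_{n-1}$ be an orthonormal basis of $\mathfrak n$, and put $D=\operatorname{ad}H|_{\mathfrak n}$.

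Write the elements of $S$ as $y\exp(xH)$, with $y\in N$ and $x\in\mathbb R$. Realize $\rho$ using the right Haar measure $dy\,dx$. Then $d\rho(H)=\partial_x$. For $X\in\mathfrak n$, the operator $d\rho(X)$ is the left-invariant vector field $e^{xD}X$ on $N$.

Put $\mathcal F=L^2(N)\otimes V$. On $L^2(\mathbb R;\mathcal F)$ we have $\mathcal L=\mathcal L_0+\mathcal V_1(x)+\mathcal V_2(x)$, where
$$\mathcal L_0=-\partial_x^2+A_0\partial_x+C,\qquad\mathcal V_1=\sum_{i\ge1}A_i\,(e^{xD}X_i),\qquad\mathcal V_2=-\sum_{i\ge1}(e^{xD}X_i)^2 .$$

On the Fréchet space $\mathcal F^\infty$ of smooth vectors, use the seminorms
$$\|v\|_j=\max_{i_1,\dots,i_j\ge1}\|X_{i_1}\cdots X_{i_j}v\|.$$
Fix $\eta>0$ smaller than the real parts of the eigenvalues of $D$. For each $x_0$ there is $c_1\ge1$, independent of $j$, such that
$$\|\mathcal V_l(x)v\|_j\le c_1e^{l\eta x}\|v\|_{j+l}\qquad(x\le x_0,\ l=1,2).\tag{9}$$

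### 5.1. Entire vectors

Let $\mathcal E$ be the space of $v\in\mathcal F^\infty$ such that $\sum_rt^r\|v\|_{j+r}/r!<\infty$ for all $j\ge0$ and $t>0$. The next lemma belongs to Goodman's theory [G]; we include a proof.

**Lemma 5.** *$\mathcal E$ is dense in $\mathcal F$.*

*Proof.* We may take $V=\mathbb C$. Use exponential coordinates $y_k$ on the nilpotent group $N$ that are adapted to the lower central series, with weights $w_k$. Put
$$w=\prod_kw_k,\qquad\langle y\rangle=1+\max_k|y_k|^{1/w_k},\qquad\Phi(y)=\sum_ky_k^{2w/w_k}.$$
Let $y\in N$, and let $z$ range over a compact subset $\Omega$ of the complexification $N_{\mathbb C}$. The Baker–Campbell–Hausdorff formula gives $(yz)_k=y_k+O(\langle y\rangle^{w_k-1})$. Hence
$$\Phi(yz)=\Phi(y)+O(\langle y\rangle^{2w-1}),\qquad\Phi(y)\ge(\langle y\rangle-1)^{2w}.$$
For $\xi\in\mathbb R^{n-1}$, consider the entire function $v_\xi(y)=\exp(i\xi\cdot y-\Phi(y))$. By these estimates, $y\mapsto\sup_{z\in\Omega}|v_\xi(yz)|$ lies in $L^2(N)$.

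Now $X_{i_1}\cdots X_{i_j}v_\xi(y)$ is the derivative $\partial_{t_1}\cdots\partial_{t_j}$ at $0$ of
$$v_\xi\big(y\exp(t_1X_{i_1})\cdots\exp(t_jX_{i_j})\big).$$
If all $|t_k|\le\varrho/j$, the product of exponentials lies in the closed ball of radius $\varrho$ for the left-invariant Hermitian metric on $N_{\mathbb C}$. This ball is compact. Cauchy's estimate gives, for every $\varrho>0$,
$$\|v_\xi\|_j\le c_{\xi,\varrho}\,(j/\varrho)^j\le c_{\xi,\varrho}\,j!\,(e/\varrho)^j .$$
So $v_\xi\in\mathcal E$. The $v_\xi$ span a dense subspace, by injectivity of the Fourier transform. ∎

### 5.2. Bounded solutions

**Lemma 6.** *Let $\lambda>\Lambda$, and let $f(x)=\varphi(x)v$ with $\varphi\in C_c^\infty(\mathbb R)$ and $v\in\mathcal E$. There is $\phi\in C^2(\mathbb R;\mathcal F^\infty)$ with*
$$(\mathcal L-\lambda)\phi=f,\qquad\sup_x\big(\|\phi(x)\|+\|\phi'(x)\|\big)<\infty .$$

*Proof.* Let $\psi:\mathbb R\to V$ solve $(\mathcal L_0-\lambda)\psi=0$. The energy $|\psi'|^2+\langle(\lambda-C)\psi,\psi\rangle$ is positive definite, and its derivative is $2\operatorname{Re}\langle A_0\psi',\psi'\rangle=0$. So $\psi$ and $\psi'$ are bounded.

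Choose $x_0$ to the right of $\operatorname{supp}\varphi$. Let $\mathsf G$ be the matrix solution of $(\mathcal L_0-\lambda)\mathsf G=0$ with $\mathsf G(0)=0$ and $\mathsf G'(0)=1$. After enlarging $c_1$,
$$\|\mathsf G(t)\|\le c_1,\qquad\|\mathsf G'(t)\|\le c_1,\qquad\|\mathsf G(t)\|\le c_1|t| .$$
For continuous $F$ vanishing on $[x_0,\infty)$, put $\mathcal GF(x)=\int_x^\infty\mathsf G(x-t)F(t)\,dt$. Then $(\mathcal L_0-\lambda)\mathcal GF=F$.

For $k\ge0$ and $\mathbf l=(l_1,\dots,l_k)\in\{1,2\}^k$, put $\phi_{\mathbf l}=\mathcal G\mathcal V_{l_k}\cdots\mathcal G\mathcal V_{l_1}\mathcal Gf$. Explicitly, $\phi_{\mathbf l}(x)$ is the integral, over $x<t_k<\dots<t_0<x_0$, of
$$\mathsf G(x-t_k)\,\mathcal V_{l_k}(t_k)\mathsf G(t_k-t_{k-1})\cdots\mathcal V_{l_1}(t_1)\mathsf G(t_1-t_0)\,\varphi(t_0)v .$$
The derivative $\phi_{\mathbf l}'(x)$ is the same integral with $\mathsf G'$ as first factor.

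By (9), the factor $\mathcal V_{l_i}(t_i)\mathsf G(t_i-t_{i-1})$ loses $l_i$ derivatives. If $l_i=1$, it is bounded by $c_1^2e^{\eta t_i}$. If $l_i=2$, it is bounded by
$$c_1^2e^{2\eta t_i}(t_{i-1}-t_i)\le c_1^2e^{\eta t_i}\int_{t_i}^{t_{i-1}}e^{\eta t'}dt' .$$
So each lost derivative comes with one ordered integration variable, carrying the weight $e^{\eta t}$. Put $r=\sum l_i$ and $\kappa=\int_{-\infty}^{x_0}e^{\eta t}dt$. Integrating over the $r$ ordered variables gives, for all $x$ and $j$,
$$\|\phi_{\mathbf l}(x)\|_j+\|\phi_{\mathbf l}'(x)\|_j\le2c_1^{2r+1}\|\varphi\|_{L^1}\,\frac{\kappa^r}{r!}\,\|v\|_{j+r}.$$

At most $2^r$ sequences $\mathbf l$ have sum $r$. Since $v\in\mathcal E$, the series $\phi=\sum_{\mathbf l}(-1)^k\phi_{\mathbf l}$ and its derivative converge uniformly on $\mathbb R$ in every seminorm. The sum vanishes on $[x_0,\infty)$ and satisfies $\phi=\mathcal G(f-\mathcal V_1\phi-\mathcal V_2\phi)$. Hence it is $C^2$ and solves the equation. ∎

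### 5.3. Proof of Proposition 4

*Absolute continuity.* Take $\lambda$, $f$ and $\phi$ as in Lemma 6. Choose $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put $\phi_\epsilon(x)=\chi(\epsilon x)\phi(x)$. Then $\phi_\epsilon$ lies in the domain of $\mathcal L$. For small $\epsilon>0$,
$$(\mathcal L-\lambda)\phi_\epsilon=f+r_\epsilon,\qquad r_\epsilon=[\mathcal L_0,\chi(\epsilon x)]\phi .$$
Since $\phi$ and $\phi'$ are bounded, $\|\phi_\epsilon\|=O(\epsilon^{-1/2})$ and $\|r_\epsilon\|=O(\epsilon^{1/2})$. Therefore
$$\|E([\lambda-\epsilon,\lambda+\epsilon])f\|\le\epsilon\|\phi_\epsilon\|+\|r_\epsilon\|=O(\epsilon^{1/2}).$$
This holds at every $\lambda>\Lambda$. By §2.3, the spectral measure of $f$ has no singular part in $(\Lambda,\infty)$. By Lemma 5, such $f$ span a dense subspace. So $E(B)=0$ for every null set $B\subset(\Lambda,\infty)$.

*Sets of positive measure are charged.* We use Cook's method. Let $B\subset(\Lambda,\infty)$ with $|B|>0$. By Rellich's theorem, the Hermitian matrix $k^2+ikA_0+C$ has a real-analytic eigenvalue $\omega(k)$, $k\in\mathbb R$, with a real-analytic unit eigenvector $\mathbf e(k)$.

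We have $\omega(0)\le\Lambda$, and $\omega(k)\to\infty$ as $k\to-\infty$. So all but countably many points of $B$ are values of $\omega$ on the open set $\{\omega'<0\}$. Since $\omega$ maps null sets to null sets, there is $a\in C_c^\infty(\{\omega'<0\})$ with $\int_{\omega^{-1}(B)}|a|^2\,dk>0$.

Fix $0\ne v\in C_c^\infty(N)$, and put
$$\psi_t(x)=v\otimes\int e^{ikx-it\omega(k)}a(k)\mathbf e(k)\,dk .$$
Then $\psi_t=e^{-it\mathcal L_0}\psi_0$. Choose $\epsilon>0$ with $\omega'<-2\epsilon$ on $\operatorname{supp}a$. Integration by parts shows that, for $t\ge1$ and $x\ge-\epsilon t$, the integral and its $x$-derivative are $O((t+|x|)^{-j})$ for every $j$.

Let $\zeta(x)$ be smooth, equal to $1$ for $x\le0$ and to $0$ for $x\ge1$. Then $\|(1-\zeta)\psi_t\|\to0$ as $t\to\infty$. Using (9) on the region $x\le-\epsilon t$, we also get
$$\|(\mathcal L\zeta-\zeta\mathcal L_0)\psi_t\|=O(t^{-2})+O(e^{-\eta\epsilon t}).$$
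This is integrable in $t$. Hence
$$\psi_+=\lim_{t\to\infty}e^{it\mathcal L}\zeta\psi_t=\lim_{t\to\infty}e^{it\mathcal L}\psi_t$$
exists, and $\langle e^{-is\mathcal L}\psi_+,\psi_+\rangle=\langle\psi_s,\psi_0\rangle$ for all $s$. So the spectral measure of $\psi_+$ is a positive multiple of $\omega_*(|a|^2dk)$. It charges $B$, and thus $E(B)\ne0$. ∎

## 6. Condition (III)

**Proposition 7.** *Under (III), the operator (4) has Lebesgue spectrum on $[\inf\sigma(\mathcal L),\infty)$.*

*Proof.* Choose a derivation $\delta$ with $\operatorname{tr}\delta>0$, and let $\alpha_s$ be the automorphism with differential $e^{s\delta}$. For a unitary representation $\pi$, define $\mathcal L_\pi(s)$ by replacing $d\rho(X_i)$ with $d\pi(e^{s\delta}X_i)$ in (4). Its form domain is $\mathcal H^1_\pi\otimes V$ for every $s$, and its coefficients are entire in $s$. So, near the real axis, it is a self-adjoint holomorphic family of type (B) in the sense of Kato. By the Cauchy–Schwarz inequality,
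$$\mathcal L_\pi(s)\ge\tfrac12L_{\pi\circ\alpha_s}\otimes1-c_0,\tag{10}$$
with $c_0$ independent of $\pi$ and $s$.

Let $\nu$ be the Plancherel measure of $S$. By the Plancherel theorem [D, §18.8],
$$\rho\cong\int^\oplus\pi\otimes1\,d\nu(\pi),\qquad\|f\|_2^2=\int\|\pi(f)\|_{\rm HS}^2\,d\nu(\pi)\quad(f\in L^1\cap L^2).$$
Since $\rho\circ\alpha_s\cong\rho$, for every real $s$ we have
$$\mathcal L\cong\int^\oplus\mathcal L_\pi(s)\otimes1\,d\nu(\pi).\tag{11}$$

By (1), $\exp(-L_{\pi\circ\alpha_s})=\pi(e^{-s\operatorname{tr}\delta}\,\mathsf k\circ\alpha_{-s})$. Hence
$$\int\|\exp(-L_{\pi\circ\alpha_s})\|_{\rm HS}^2\,d\nu(\pi)=e^{-s\operatorname{tr}\delta}\|\mathsf k\|_2^2 .$$
Sum over $s=0,1,2,\dots$ and use (10). It follows that, for almost every $\pi$, the embedding $\mathcal H^1_\pi\subset\mathcal H_\pi$ is compact and $\inf\sigma(\mathcal L_\pi(j))\to\infty$ as $j\to\infty$ through the integers.

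For such $\pi$, the family has compact resolvent. Its eigenvalues are therefore given by countably many real-analytic functions $\lambda_{\pi,k}:\mathbb R\to\mathbb R$ [K, Theorem VII.3.9 and Remark VII.4.22]. Each of them is unbounded above, and in particular nonconstant.

Let $B$ be a Borel set. The resolvents of $\mathcal L_\pi(s)$ are measurable in $\pi$ and continuous in $s$, so the spectral projections are jointly measurable. By (11) and Fubini's theorem,
$$E(B)=0\iff\text{for almost every $\pi$ and all $k$, }\ |\lambda_{\pi,k}^{-1}(B)|=0 .$$

If $|B|=0$, the right side holds, because preimages of null sets under nonconstant real-analytic functions are null.

Conversely, suppose that $|B|>0$ and $B\subset(a,\infty)$ for some $a>\inf\sigma(\mathcal L)$. By (11), for $\pi$ in a set of positive measure there is a $k$ with $\lambda_{\pi,k}(0)<a$. The range of this function contains $B$. As the function maps null sets to null sets, $|\lambda_{\pi,k}^{-1}(B)|>0$. Thus $E(B)\ne0$. ∎

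## 7. Proofs of Theorems A and C and of the Corollary

*Proof of Theorems A and C.* If $S$ is abelian, it is a Euclidean space and the assertions are classical. Otherwise, Lemma 1(b) gives uniform infinite multiplicity.

Theorem C now follows from Propositions 4 and 7.

For functions, $\inf\sigma(\Delta_S)=h^2/4$ by (2) and (3). Propositions 3 and 7 give Theorem A under (I) and (III). Under (II), Proposition 4 applies with $\Lambda=h^2/4$. The endpoint is not an eigenvalue: $Lu=0$ implies $d\rho(X)u=0$ for all $X$, so $u=0$ by Lemma 1(a). ∎

*Proof of the Corollary.*

1. For Euclidean space take $\delta=1$. Any other homogeneous Hadamard manifold is isometric to $\mathbb R^k\times(A\ltimes N)$, with $\mathfrak a$ abelian and orthogonal to $\mathfrak n$. Moreover, some $v\in\mathfrak a$ satisfies $\langle[v,X],X\rangle>0$ for $0\ne X\in\mathfrak n$; see [BMP, §5]. Then $\delta=\operatorname{ad}v$ satisfies (I).

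2. By [BL, Corollary B], the manifold is isometric to a solvsoliton. By [L, §4], it is then isometric to an orthogonal semidirect product $\mathfrak a\ltimes\mathfrak n$, where $\mathfrak n$ is a nilsoliton and $\mathfrak a$ is an abelian algebra of symmetric derivations. The nilsoliton derivation $D_1$ is positive definite and commutes with $\mathfrak a$. So $\delta=0\oplus D_1$ satisfies (I).

3. The orthogonal projection onto the abelian ideal is a derivation satisfying (I).

4. The grading derivation has positive trace, so (III) holds. ∎

**Remark.** Condition (II) covers metrics that satisfy neither (I) nor (III). Let $\mathfrak n$ be the Heisenberg algebra with basis $e_1,e_2,e_3=[e_1,e_2]$, and let $\operatorname{ad}H=\operatorname{diag}(1,2,3)$. This group is not unimodular. Let the $e_i$ be unit vectors orthogonal to $H$, with mutual inner products $r\in(\sqrt{8/9},1)$.

A derivation as in (I) has image in $\mathfrak n$, so it kills $H$. It therefore equals $\operatorname{diag}(a,b,a+b)$ on $\mathfrak n$, with $a,b\ge0$ not both zero. Put $d=\min(a,b)$ and $d'=a+b\ge2d$. Nonnegativity of $\langle\delta X,X\rangle$ would require $r^2\le4dd'/(d+d')^2\le8/9$, which is false. The case $\delta=\operatorname{ad}H$ shows that the $N$-orbits are not convex, so the argument of [BMP] does not apply to these metrics either.
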